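\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\renewcommand{\tilde}{\widetilde}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tq}{\mathsf{q}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\title[Perfect powers and a uniform abc-inequality]{Perfect powers and a uniform abc-inequality for\\[1mm] elliptic curves over function fields}
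\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a function field of genus $g$ and any characteristic $p>0$. Let $S$ be a finite set of places containing the bad ones, and let $\chi=2g-2+\deg S$ (plus a wild term if $p\leq 3$). We prove that if a rational point does not come from Frobenius and has canonical height above $8\chi$, then its denominator has a simple factor outside $S$. This turns the finiteness theorem of Cornelissen and Reynolds on perfect powers into an explicit height bound, valid in every characteristic and optimal up to a factor of three. We also prove an abc-inequality for such points that is uniform in the curve, the field and the characteristic, with optimal leading coefficient. As applications, we determine which powers occur infinitely often in the denominators of the values of an arbitrary function on $E$, and we bound the number of exceptional points.
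\end{abstract}

\maketitle

\section{Introduction}

Denominators of rational points on an elliptic curve are expected to be nearly squarefree, and so should rarely be perfect powers (see \cite{ERS} for a fixed exponent over $\Q$). Over a function field $K$ of genus $g$, the earlier results nearest to ours are the following.
\begin{itemize}
\item Voloch \cite{Voloch} proved Siegel's theorem for non-isotrivial elliptic curves in characteristic $p$. The number of integral points was bounded by Hindry and Silverman \cite{HS} in characteristic zero, and by Pacheco \cite{Pacheco} in characteristic $p$.
\item Cornelissen and Reynolds \cite{CR} showed that the set $\cP(E,K,S,f)$ of points with perfect power denominator, defined in (\ref{defP}) below, is finite when $K$ is a global field with $p\geq 5$ and $E$ is non-isotrivial.
\item The orbifold Mordell theorem of Kebekus, Pereira and Smeets \cite{KPS} implies that if $j_E\notin K^p$, then only finitely many denominators are \emph{powerful}, that is, without simple factors.
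\item Ulmer and Urz\'ua \cite{UU} bounded the number of repeated factors of a denominator in characteristic zero, linearly in $g$ and the number of bad places. Ulmer and Voloch \cite{UV} did so for $p\geq 5$, for points outside $pE(K)$ on semistable curves with $j_E\notin K^p$. Their bound is larger by a factor of about $p$.
\end{itemize}

We give a quantitative solution of the perfect power problem, with absolute constants. Let $K$ be the function field of a curve of genus $g$ over a perfect field $\F$ of characteristic $p>0$, and let $E/K$ be an elliptic curve. The \emph{denominator} of $P\in E(K)-\{O\}$ is the divisor
$$D_P=\sum_\nu e_\nu(P)\,\nu,\qquad e_\nu(P)=\max\{0,-\tfrac12\nu(x(P))\},$$
where $x$ is taken on an equation that is minimal at $\nu$. We write $h$ for the degree of the polar divisor of an element of $K$, and $\hat h(P)=\frac12\lim h(x(nP))/n^2$. For a finite set of places $S$ that contains those of bad reduction, put
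$$\chi=2g-2+\deg S+\deg\mathfrak w,$$
where $\mathfrak w$ is the wild part of the conductor of $E$ (so $\mathfrak w=0$ for $p\geq5$).

Let $q(P)$ be the supremum of the powers $q$ of $p$ for which the pair $(E,P)$ has a model over $K^q$. It divides $p^s$ if $j_E\in K^{p^s}-K^{p^{s+1}}$, and it is finite whenever $P$ has infinite order. All $e_\nu(P)$ with $\nu\notin S$ are multiples of $q(P)$; see \ref{frob}.

For non-constant $f\in K(E)$, let $\cP(E,K,S,f)_n$ be the set of $P\in E(K)$, other than poles of $f$, such that $n$ divides every negative $\nu(f(P))$ with $\nu\notin S$. If $f$ has a pole of order $N>0$ at $O$ and $j_E\in K^{p^s}-K^{p^{s+1}}$, we follow \cite{CR} in writing
\begin{equation}\label{defP}
\cP(E,K,S,f)=\bigcup_{n\nmid Np^s}\cP(E,K,S,f)_n.
\end{equation}
Call $S$ \emph{adapted} to $f$ if, for all $\nu\notin S$, the expansion of $z^Nf$ in the parameter $z=-x/y$ of a minimal equation is a unit of $\cO_\nu[[z]]$. Any $S$ becomes adapted after adding finitely many places, and doing so can only enlarge (\ref{defP}).

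\begin{theorem}\label{main}
Let $E$ be an elliptic curve over a function field $K$ of any characteristic $p>0$, and let $S$ be a finite set of places containing those of bad reduction.
\begin{enumerate}
\item[(i)] If $P\in E(K)-\{O\}$ has finite $q(P)$ and $\hat h(P)>8\,q(P)\,\chi$, then $e_\nu(P)=q(P)$ for some $\nu\notin S$. The total degree of such places is at least $\frac13\bigl(\hat h(P)/q(P)-8\chi\bigr)$.
\item[(ii)] If $j_E\in K^{p^s}-K^{p^{s+1}}$, if $f$ has a pole at $O$ and if $S$ is adapted to $f$, then
$$\hat h(P)\leq 8\,p^s\chi\quad\text{for all }P\in\cP(E,K,S,f).$$
In particular, this set is finite.
\end{enumerate}
For $p=2$, the number $8$ may be replaced by $3$ throughout.
\end{theorem}

Our second theorem measures how close to squarefree a denominator is. Put
$$\rho=\rho(P)=\sum_{\nu\notin S,\ p\nmid e_\nu(P)}\deg\nu,\qquad \rho_2=\rho_2(P)=\sum_{\nu\notin S}\min\{e_\nu(P),2\}\deg\nu .$$
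Thus $\rho$ is at most the degree of the radical of $D_P$ outside $S$.

\begin{theorem}\label{abc}
Let $E,K,S$ be as in Theorem \ref{main}, and let $P\in E(K)-\{O\}$ have $q(P)=1$. Set $\theta=p/(p-1)$ if $P\in pE(K)$, and $\theta=1$ otherwise. Then
\begin{align}
\hat h(P)&\leq 2\rho+2\chi,\label{A}\\
\hat h(P)&\leq \theta\rho+\sqrt{2\chi\rho}+2\chi,\label{B}\\
\hat h(P)&\leq \rho_2+3\chi\qquad\text{if }P\notin pE(K).\label{C}
\end{align}
\end{theorem}

\begin{remark}\label{sharp}
Examples \ref{ex1} and \ref{ex2} show that \emph{most of the constants are optimal}. The coefficient $\theta$ cannot be lowered. For every odd $p$, equality holds in (\ref{A}) infinitely often, both with $\rho=0$ and with $\rho/\chi\to1$. For odd $p$ the coefficients $2$ and $3$ of $\chi$ in (\ref{B}) and (\ref{C}) cannot be lowered either. For $p=2$, the constant $3$ in Theorem \ref{main}(i) is optimal.

Two things are left undetermined. For odd $p$ (and every $s$), we only show that the best constant in Theorem \ref{main} lies between $8/3$ and $8$. The middle term of (\ref{B}) cannot be replaced by $c\sqrt{\chi\rho}$ with $c<1$, but we do not know its true order of magnitude as $\rho/\chi\to\infty$.
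\end{remark}

\begin{remark}
The \emph{uniformity} of these bounds is what separates them from \cite{KPS} and \cite{UV}. For powerful denominators and $j_E\notin K^p$, the height inequality in \cite[Theorem 3.8]{KPS} has the smaller coefficient $4+\varepsilon$ on the discriminant of an algebraic point, but its error term is unspecified and depends on the elliptic surface. The method of \cite{UV} gives $\hat h(P)\leq\rho+p\chi$ for $P\notin pE(K)$ (see Proposition \ref{mu}). We use this for very large heights; it says nothing when $\hat h(P)\leq p\chi$.
\end{remark}

The \emph{hypothesis of a pole at $O$} can be dropped, and the condition $n\nmid Np^s$ can be replaced by one that is necessary and sufficient.

\begin{corollary}\label{anyf}
Suppose that $E$ is non-isotrivial, that $E(K)$ is infinite, and that $f\in K(E)$ is non-constant. Let $L/K$ be a finite extension, of inseparable degree $\iota$, over which the poles $R_i$ of $f$ are rational, and let $N_i$ be their orders. With $q_L$ denoting $q$ computed over $L$, put
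$$n_f(P)=\iota^{-1}\gcd\nolimits_i\bigl(N_i\,q_L(P-R_i)\bigr).$$
This function is constant on the cosets of a subgroup of finite index in $E(K)$. If $S$ is large enough, then $\cP(E,K,S,f)_n$ is infinite exactly when $n$ divides a value of $n_f$, and the union of all other $\cP(E,K,S,f)_n$ is finite.
\end{corollary}

For instance, if $j_E\notin K^p$ and the poles are separable over $K$, then $n_f=\gcd N_i$. One can also \emph{count the exceptional points}, without reference to the bad places.

\begin{corollary}\label{count}
Suppose that $j_E\in K^{p^s}-K^{p^{s+1}}$ and that $E(K)$ has rank $r$. Let $S$ be any finite set of places, and let $x$ be the coordinate on an equation that is minimal outside $S$. Then, for an absolute constant $C$,
$$\#\cP(E,K,S,x)\leq(s+1)\bigl(C(g+1)(\deg S+1)\bigr)^{r+2}.$$
\end{corollary}

The proofs go as follows. After a base change we attach to $P$ a normalised derivative $\zeta(P)$. Suitable polynomials in $\zeta$ and the coordinates are small at the repeated factors of $D_P$, so the product formula gives an inequality whenever such a polynomial is not zero. The first two expressions that we use are known: they are Voloch's descent map and Manin's map (\cite{Voloch}, \cite{UV}). The main step is a sequence of Hankel determinants $H_k$, evaluated at the four halves of $P$. Their product is small to high order at repeated factors, yet has at most a simple pole at a simple factor. We prove that two consecutive products cannot both be zero, and then optimise $k$. The case $k=1$ plays the role that Siegel's identities and Mason's theorem have in \cite{HS} and \cite{CR}.

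For elliptic divisibility sequences over a rational function field we obtain the following.

\begin{proposition}\label{eds}
Let $E$ be given by a minimal equation over $\F[t]$, with $j_E\notin\F(t)^p$. Let $\delta$ be the degree of the radical of its discriminant $\Delta_E$, plus $\deg\mathfrak w$. Let $P\in E(\F(t))$ have infinite order, and write $x(nP)=A_n/B_n^2$ in lowest terms. If $B_n$ is powerful, then
$$\deg B_n\leq 8(\delta-1)\quad\text{and}\quad n\leq 17600.$$
If $B_n$ is a non-constant $\ell$-th power, then $\ell\leq\frac94\delta$.
\end{proposition}

For $p\geq5$ we have $\delta\leq\deg\Delta_E$. The corresponding bounds in \cite{CR} are $\frac{61}{2}\deg\Delta_E$ for $\deg B_n$ and $4\deg\Delta_E$ for $\ell$, with a bound on $n$ that depends on $E$ and $P$. They also require rational $2$-torsion and $P\in 2E(K)$.

\section{First reductions}

\begin{lemma}\label{desc}
Let $L/K$ be a separable algebraic extension and $q$ a power of $p$.
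\begin{enumerate}
\item[(i)] If $j_E\in K^q$, then $E$ has an equation over $K^q$, unique up to a change of variables over $K^q$.
\item[(ii)] The number $q(P)$ is the same over $K$ and over $L$.
\item[(iii)] If $j_E\notin K^p$, then $E(K)\cap pE(L)=pE(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $L/K$ finite and Galois. Isomorphisms between elliptic curves over a field are defined over its separable closure. Hence an $L$-isomorphism between curves over $L^q$ is defined over $L^q$, which gives the uniqueness in (i). It also shows that if $E$, or $(E,P)$, has a model over $L^q$, then the descent datum for $L/K$ comes from one for $L^q/K^q$, so that the model descends to $K^q$. This proves (ii). It proves existence in (i) as well, because $E$ becomes isomorphic over a separable extension to any curve over $K^q$ with invariant $j_E$.

If $T\in E(L)$ had order $p$, then $E\cong(E/\langle T\rangle)^{(p)}$ and $j_E\in L^p\cap K=K^p$. So in (iii) a solution $Q\in E(L)$ of $pQ=P$ is unique, hence Galois invariant.
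\end{proof}

\begin{se}\label{heights}
We recall the local heights \cite[VI.4]{Silverman}. One has $\hat h(P)=\sum\lambda_\nu(P)\deg\nu$ for $P\neq O$. Let $n_\nu$ be the valuation of the minimal discriminant. If $P$ has non-singular reduction, then $\lambda_\nu(P)=e_\nu(P)+n_\nu/12$. At a multiplicative place,
$$\lambda_\nu(P)=e_\nu(P)+\tfrac12 n_\nu\mathbf B_2(r_\nu(P)).$$
Here $r_\nu\colon E(K)\to n_\nu^{-1}\Z/\Z$ is the homomorphism to the component group, and $\mathbf B_2(r)=r^2-r+\frac16$ for $0\leq r\leq1$. If $E$ is semistable, we put $d=\frac1{12}\sum n_\nu\deg\nu=\frac1{12}h(j_E)$, and find
\begin{equation}\label{hD}
\deg D_P-d/2\leq\hat h(P)\leq\deg D_P+d.
\end{equation}
If $E$ is non-isotrivial, then $E(K)$ is finitely generated and has finitely many points of bounded height (the Lang--N\'eron theorem).
\end{se}

\begin{se}\label{frob}
Suppose that $(E,P)$ has a model over $K^q$. The extension $K/K^q$ has degree $q$ and is totally ramified everywhere. It does not change the genus, the degrees of places, or the Galois action on the prime-to-$p$ torsion with its ramification filtration. Hence it does not change the bad places or $\chi$. It multiplies $\hat h(P)$, and $e_\nu(P)$ for $\nu\notin S$, by $q$.

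If $E$ is isotrivial, then $12P$ has non-singular reduction everywhere, so its height over $K^q$ lies in $\frac1{12}\Z$. For $P$ of infinite order this gives $q\leq12^3\hat h(P)$, and so $q(P)$ is finite in this case too.

Let $\sigma=\sigma(P)$ be the total degree of the places $\nu\notin S$ with $e_\nu(P)=1$. By passing to $K^{q(P)}$, we see that Theorem \ref{main}(i) follows from
\begin{equation}\label{D}
\hat h(P)\leq3\sigma+8\chi\qquad\text{if }q(P)=1,
\end{equation}
with $3$ in place of $8$ if $p=2$.
\end{se}

\begin{proposition}\label{red}
It suffices to prove \textup{(\ref{A})}, \textup{(\ref{B})}, \textup{(\ref{C})} and \textup{(\ref{D})} when $\F$ is algebraically closed, $E$ is semistable and, if $p$ is odd, $E[2]\subseteq E(K)$ and $P\in2E(K)$.
\end{proposition}

\begin{proof}
Extending the constants changes none of the quantities involved. Let $L=K(E[3])$ and $m=3$ if $p=2$. For odd $p$, let $L=K(E[4],Q)$ with $2Q=P$, and $m=2$. Then $L/K$ is Galois and unramified outside $S$, and $E$ is semistable over $L$. Passing to $L$ and the set $S_L$ of places above $S$ multiplies $\hat h,\rho,\rho_2,\sigma$ by $[L:K]$. It preserves $q(P)$ by Lemma \ref{desc}. It also preserves divisibility by $p$ if $j_E\notin K^p$; for $j_E\in K^p$ we will prove all four inequalities with $\theta=1$ and no condition on divisibility.

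It remains to see that $\chi$ grows by a factor of at most $[L:K]$. Let $G_i$ be the ramification groups at a place above $\nu$. The Hurwitz formula gives
$$\frac{2g_L-2+|S_L|}{[L:K]}=2g-2+|S|+\sum_{\nu\in S}\sum_{i\geq1}\frac{|G_i|-1}{|G_0|}.$$
The kernel of the action of $\mathrm{Gal}(L/K)$ on $E[m]$ has order prime to $p$, so $G_1$ acts faithfully. The inner sum is therefore at most $\sum_{i\geq1}\frac{|G_i|}{|G_0|}\operatorname{codim}E[m]^{G_i}$, which is the coefficient of $\nu$ in $\mathfrak w$ \cite[IV.10]{Silverman}.
\end{proof}

These assumptions are in force until Theorems \ref{main} and \ref{abc} have been proved. In particular, $\chi=2g-2+|S|$.

\section{Differentiating a point}

\begin{se}\label{type}
We will use elements $G\in K$ that depend on the choice of a Weierstrass equation and of a non-zero derivation $\partial$ of $K$. Consider the replacement of $\partial$ by $c\,\partial$, together with a change of variables
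\begin{equation}\label{change}
x=\alpha^2x'+\text{const},\qquad y=\alpha^3y'+\beta\alpha^2x'+\text{const}.
\end{equation}
We say that $G$ has \emph{type} $(i,j)$ if this multiplies it by $c^i\alpha^{-j}$.

The \emph{local data} at $\nu$ consist of a minimal equation and the derivation $d/d\pi$ if $\nu\notin S$, or $\pi\,d/d\pi$ if $\nu\in S$, where $\pi$ is a uniformizer. Write $\ord_\nu G$ for the valuation of $G$ in the local data. If $c_\nu,\alpha_\nu$ compare the local data with one global choice, then $\sum\nu(c_\nu)=\chi$ and $\sum\nu(\alpha_\nu)=-d$. Hence
\begin{equation}\label{sum}
\sum_\nu\ord_\nu G=i\chi+jd\qquad\text{if $G\neq0$ has type }(i,j).
\end{equation}
\end{se}

\begin{se}
Let $\cO$ be $K$, a completion $K_\nu$, or its valuation ring $\cO_\nu$, equipped with a derivation $\partial$. Take a Weierstrass equation over $\cO$, with affine coordinate ring $A=\cO[x,y]$, parameter $z=-x/y$ and invariant differential $\omega$. Let $\cD$ be the $\cO$-linear derivation dual to $\omega$, so that $\cD z\in1+z\cO[[z]]$. The monomials $x^i$ and $x^iy$ have poles of orders $0,2,3,\dots$ with leading coefficients $\pm1$. Therefore
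\begin{equation}\label{split}
\cO((z))=A\oplus\cO z^{-1}\oplus z\cO[[z]].
\end{equation}

Suppose that the discriminant is a unit. By smoothness, $\partial$ extends to a derivation $\tilde\partial$ of $A$, unique up to $A\cD$. Let $\partial_z$ apply $\partial$ to the coefficients of a series in $z$. Then $\partial_z-\tilde\partial$ is $\cO$-linear on $A$, so it equals $\phi\cD$ with $\phi\in\cO((z))$. By (\ref{split}), there is exactly one choice of $\tilde\partial$ and $\kappa\in\cO$ with
$$\tilde\partial=\partial_z-\phi\cD,\qquad\phi\in\kappa z^{-1}+z\cO[[z]].$$
(The element $\kappa$ represents the Kodaira--Spencer class.) For $P\neq O$, the map $G\mapsto\partial(G(P))-(\tilde\partial G)(P)$ is a tangent vector at $P$. So we can define $\xi(P)$ by
\begin{equation}\label{defxi}
\partial(G(P))=(\tilde\partial G)(P)+\xi(P)\,(\cD G)(P)\qquad(G\in A).
\end{equation}
Both $\kappa$ and $\xi$ are linear in $\partial$. Under (\ref{change}) we have $\cD=\alpha\cD'$, $1/z'=\alpha^{-1}(1/z+\beta)+O(z)$ and $\partial_{z'}-\partial_z=O(z)\cD$. It follows that $\tilde\partial'=\tilde\partial-\beta\kappa\cD$, and
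\begin{equation}\label{trans}
\kappa'=\alpha^2\kappa,\qquad\xi'=\alpha(\xi+\beta\kappa).
\end{equation}
\end{se}

\begin{se}\label{tate}
At a multiplicative place we can use the Tate curve, with $E(K_\nu)=K_\nu^*/\tq^{\Z}$, coordinate $w$ and $\cD=w\,d/dw$ \cite[V.3]{Silverman}. Put $\Theta=\sum_{n\in\Z}(-1)^n\tq^{n(n-1)/2}w^n$. By the triple product formula,
$$Z:=\frac{\cD\Theta}{\Theta}=\frac{w}{w-1}+\sum_{n\geq1}\Bigl(\frac{\tq^n/w}{1-\tq^n/w}-\frac{\tq^nw}{1-\tq^nw}\Bigr).$$
We have $Z(\tq w)=Z(w)-1$. Since $1/z=w/(w-1)+O(w-1)$, we also have $Z\in z^{-1}+z\cO_\nu[[z]]$.

Let $\partial_w$ apply $\partial$ with $w$ held fixed. If $G$ is $\tq$-periodic, then $(\partial_wG)(\tq w)=(\partial_wG)(w)-(\partial\tq/\tq)\cD G(w)$. So $\partial_w-(\partial\tq/\tq)Z\cD$ preserves the ring $K_\nu[x,y]$ of periodic functions with poles only in $\tq^{\Z}$. As $\partial_w-\partial_z=O(z)\cD$, this derivation is $\tilde\partial$. If $w_P$ represents $P$, we conclude that
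\begin{equation}\label{tatexi}
\kappa=\partial\tq/\tq,\qquad\xi(P)=\partial w_P/w_P+\kappa Z(w_P).
\end{equation}
\end{se}

Put $e'_\nu(P)=e_\nu(P)-1$ if $\nu\notin S$ and $p\nmid e_\nu(P)$, and $e'_\nu(P)=e_\nu(P)$ otherwise. Then
$$\sum_\nu e'_\nu(P)=\deg D_P-\rho(P).$$

\begin{lemma}\label{local}
In the local data at any place $\nu$, the element $\kappa$ is integral. If $e_\nu(P)=0$, then $\xi(P)$ is integral. If $e_\nu(P)>0$, then
$$\nu\bigl(\xi(P)-\kappa/z(P)\bigr)\geq e'_\nu(P).$$
\end{lemma}

\begin{proof}
By (\ref{trans}), the choice of minimal equation does not matter. At a good place, $\tilde\partial$ is defined over $\cO_\nu$, so $\kappa$ is integral. If $e_\nu(P)=0$, then one of $\cD x,\cD y$ is a unit at $P$, and (\ref{defxi}) shows that $\xi(P)$ is integral. If $e_\nu(P)>0$, the chain rule gives
$$\xi(P)=\phi(z(P))+\partial(z(P))/(\cD z)(P).$$
Here $\nu(z(P))=e_\nu(P)$ and $\nu(\partial(z(P)))\geq e'_\nu(P)$, as required.

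A multiplicative place lies in $S$, so all logarithmic derivatives are integral. Use (\ref{tatexi}) with $0\leq\nu(w_P)<\nu(\tq)$, so that $e_\nu(P)=\nu(w_P-1)$. If this is zero, then $Z(w_P)$ is integral. Otherwise both $\partial w_P$ and $Z(w_P)-1/z(P)$ have valuation at least $e_\nu(P)$.
\end{proof}

\begin{proposition}\label{insep}
Suppose that $E$ has an equation over $K^p$ on which the coordinates of $P$ are not both in $K^p$. Then
$$0\leq\deg D_P-\rho\leq\chi-d,\qquad\text{and hence}\qquad\hat h(P)\leq\rho+\chi.$$
\end{proposition}

\begin{proof}
On this equation $\tilde\partial=\partial_z$, which kills $x$ and $y$. So $\kappa=0$, and $\xi(P)\neq0$ by (\ref{defxi}). By (\ref{trans}), $\xi(P)$ has type $(1,-1)$. Now apply Lemma \ref{local}, (\ref{sum}) and (\ref{hD}).
\end{proof}

This proof does not use the assumptions on $E[2]$ and $2E(K)$.

\begin{se}\label{szpiro}
If $j_E\notin K^p$, then there is a multiplicative place, and $\partial\tq\neq0$ there. So $\kappa\neq0$, and (\ref{sum}) gives
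\begin{equation}\label{kappa}
\sum_\nu\ord_\nu\kappa=\chi-2d\geq0.
\end{equation}
Thus $h(j_E)\leq6\chi$ if $j_E\notin K^p$. By Proposition \ref{insep}, we have $h(j_E)\leq12\chi$ as soon as some point has $q(P)=1$. The proof of Proposition \ref{red} shows that these two forms of Szpiro's inequality hold without our standing assumptions.
\end{se}

\section{Bounding the multiplicities}

In this section and the next, $j_E\notin K^p$. We put $\zeta(P)=\xi(P)/\kappa$. On the Tate curve,
$$\zeta(P)=\tau+Z(w_P),\qquad\text{where }\tau=\frac{\partial w_P/w_P}{\partial\tq/\tq}.$$
If $\tau\in\F_p$, then $w_P$ is a power of $\tq$ times a $p$-th power, so $P\in pE(K_\nu)$. Since $K_\nu/K$ is separable, Lemma \ref{desc}(iii) gives
\begin{equation}\label{tau}
\tau\in\F_p\ \Longrightarrow\ P\in pE(K).
\end{equation}
For $p\geq5$ the next estimate is essentially that of \cite[\S2]{UV}. We include a proof that works for all $p$.

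\begin{proposition}\label{mu}
If $P\notin pE(K)$, then $\deg D_P\leq\rho+p(\chi-d)$, and hence $\hat h(P)\leq\rho+p\chi$.
\end{proposition}

\begin{proof}
By (\ref{split}) there are unique $c\in\cO$ and $G\in A$ with $z^{-p}+cz^{-1}+G\in z\cO[[z]]$. Put
$$\mu=\zeta(P)^p+c\,\zeta(P)+G(P).$$
By (\ref{trans}), $\zeta$ transforms in the same way as $1/z$ does modulo $z$. By uniqueness, $\mu$ therefore has type $(0,p)$. On the Tate curve $Z-Z^p$ is periodic, so $c=-1$, $G=Z-Z^p$ and $\mu=\tau^p-\tau$. Hence $\mu\neq0$ by (\ref{tau}).

In the local data, $c$ and $G$ are integral. If $e_\nu(P)>0$, then $\mu=\eta^p+c\eta+O(z(P))$ with $\eta=\zeta(P)-1/z(P)$. Lemma \ref{local} now gives $\ord_\nu(\kappa^p\mu)\geq e'_\nu(P)$ for all $\nu$. Since $\kappa^p\mu$ has type $(p,-p)$, the result follows from (\ref{sum}).
\end{proof}

\begin{proposition}\label{pE}
Suppose that $P\in pE(K)$. If $p$ is odd, then $\hat h(P)\leq\frac p{p-1}\rho+(p+1)\chi$. If $p=2$, then $\hat h(P)\leq\min\{2\rho+2\chi,\ 2\sigma+3\chi\}$.
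\end{proposition}

\begin{proof}
Write $P=pQ$ and $[p]=V\circ\Fr$, where $\Fr\colon E\to E^{(p)}$ is Frobenius. The curve $E^{(p)}$ is semistable, with $pd$ in place of $d$. The field $L=K(\ker V)$ has degree dividing $p-1$ over $K$. For $T\in\ker V$ put $R_T=\Fr(Q)+T$. Over $L$ we have
\begin{equation}\label{dist}
D_P=\sum_TD_{R_T}=pD_Q+\sum_{T\neq O}D_{R_T}.
\end{equation}
At good places this holds because $V^*(O)=\sum(T)$ on the smooth model. At multiplicative places it holds because $V$ is induced by $w\mapsto w$. For $T\neq O$, the point $R_T$ is not rational over $L^p$: otherwise $T\in\Fr(E(L))$, and $E(L)$ would have a point of order $p$. So Proposition \ref{insep} applies to $R_T$.

The Hasse invariant has type $(0,p-1)$, so there are at most $(p-1)d$ supersingular places. Let $S'$ be their union with $S$. Outside $S'$ the isogeny $V$ is finite \'etale, so $L/K$ is unramified there and at most one $R_T$ reduces to $O$ at each place.

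Let $p$ be odd. Apply Proposition \ref{insep} over the tame extension $L$, with the places above $S'$, and divide by $[L:K]$. The term $\chi-d$ of that proposition becomes at most $\chi+(p-1)d-pd=\chi-d$. Summing over $T\neq O$ gives
$$\deg D_P-p\deg D_Q\leq\rho+(p-1)(\chi-d).$$
By (\ref{hD}) and $\hat h(P)=p^2\hat h(Q)$, we get $(1-\frac1p)\hat h(P)\leq\rho+(p-1)\chi+(2-\frac p2)d$. Since $d\leq\chi/2$, the claim follows.

Let $p=2$. Then $L=K$, and we keep $S$. With $R=R_T$ for the point $T\neq O$, we have $\rho(R)=\rho$ by (\ref{dist}), and
$$\deg D_R\leq\rho+\chi-2d,\qquad\hat h(P)=2\hat h(R)\leq2\deg D_R+4d.$$
This gives the first bound. As $\rho$ counts odd multiplicities, $3\rho\leq\deg D_R+2\sigma(R)$. Moreover $\sigma(R)\leq\sigma+d$, since a place outside $S'$ with $e_\nu(R)=1$ has $e_\nu(P)=1$. Hence $\deg D_R\leq\sigma+\frac32\chi-2d$, which gives the second bound.
\end{proof}

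\begin{se}
From here to the end of Section \ref{hankel}, $p$ is odd. We use an equation
$$y^2=x(x^2+ax+b).$$
It can be made minimal at any given place by rescaling alone, so in (\ref{sum}) it suffices to know the type with respect to rescalings. By (\ref{trans}), translating $x$ changes neither $\kappa$ nor $\zeta$. Hence the next lemma applies to each point of order two.
\end{se}

\begin{lemma}\label{two}
Let $T=(0,0)$ and $Q\in E(K)-E[2]$. Then $\zeta(Q+T)=\zeta(Q)+y(Q)/x(Q)$. If $e_\nu(Q)>0$, then in the local data $x(Q+T)$ is integral, and both $y(Q+T)$ and $\xi(Q+T)$ have valuation at least $e'_\nu(Q)$.
\end{lemma}

\begin{proof}
Let $\Lambda(x)=\Lambda_1x+\Lambda_2x^2$ take the value $\partial\epsilon$ at each root $\epsilon$ of the cubic. Then
$$x\mapsto\Lambda(x),\qquad y\mapsto\frac y2\sum_\epsilon\frac{\Lambda(x)-\Lambda(\epsilon)}{x-\epsilon}$$
extends $\partial$ to $A$. The corresponding series $\phi=(\partial_zx-\Lambda(x))/2y$ is odd and begins with $\Lambda_2/2z$. So this extension is $\tilde\partial$, and $\Lambda_2=2\kappa$. As $b$ is the product of the non-zero roots, $\partial b/b=2\Lambda_1-2\kappa a$.

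For $Q=(x,y)$ we have $Q+T=(b/x,-by/x^2)$, and (\ref{defxi}) gives
$$\xi(Q)=\frac x{2y}\Bigl(\frac{\partial x}x-\Lambda_1-2\kappa x\Bigr),\qquad
\xi(Q+T)=\frac x{2y}\Bigl(\frac{\partial x}x-\Lambda_1+2\kappa a+\frac{2\kappa b}x\Bigr).$$
Thus $\xi(Q+T)=\xi(Q)+\kappa y/x=\xi(Q)-\kappa/z(Q)$. The estimates follow from the coordinates of $Q+T$ and Lemma \ref{local}.
\end{proof}

\begin{proposition}\label{manin}
If $P\notin pE(K)$, then $\deg D_P\leq\rho_2+3(\chi-d)$.
\end{proposition}

\begin{proof}
Note that $P\notin E[2]$. For $P=(x,y)$ and $\zeta=\zeta(P)$, we write Manin's map as
$$M(P)=\partial\zeta-\frac{\partial b}{4b}\,\zeta+\kappa\Bigl(\bigl(x+\frac a2\bigr)\zeta+y\Bigr).$$
It has type $(1,1)$. From the description of $\tilde\partial$ in the last proof and (\ref{defxi}), we obtain
$$\partial\Bigl(\frac yx\Bigr)=\frac yx\Bigl(\frac{\partial b}{4b}+\kappa\bigl(x-\frac a2\bigr)\Bigr)+\kappa\zeta\Bigl(x-\frac bx\Bigr).$$
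Substituting this and Lemma \ref{two} into the definition of $M$ gives $M(P+T)=M(P)$.

To see that $M(P)\neq0$, we compute on the Tate curve (compare \cite[\S6]{Voloch}). After completing the square, $\zeta=\tau+Z-\frac12$, $\cD Z=\text{const}-x$ and $\cD^2Z=-2y$. The heat equation $2\tq\,d\Theta/d\tq=(\cD^2-\cD)\Theta$ gives $\tq\,dZ/d\tq=\frac12\cD^2Z+(Z-\frac12)\cD Z$. Hence $\partial\zeta=\partial\tau+\kappa(\zeta\,\cD Z-y)$, and $M(P)=\partial\tau+c\,\zeta$ with $c$ independent of $P$. Translation by $T$ fixes $M$ and $\partial\tau$ but changes $\zeta$, so $c=0$. If $M(P)=0$, then $\tau=\tau_1^p$ with $\tau_1\in K_\nu$. Applying the Cartier operator to $dw_P/w_P=\tau_1^p\,d\tq/\tq$ gives $\tau=\tau_1$. So $\tau\in\F_p$, which contradicts (\ref{tau}).

Finally,
$$\kappa^2M=\kappa\,\partial\xi-\xi\,\partial\kappa-\frac{\partial b}{4b}\kappa\xi+\kappa^2\bigl(x+\frac a2\bigr)\xi+\kappa^3y$$
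has type $(3,-3)$. In the local data $\partial b/b$ is integral, since $b$ is a unit at good places. So $\kappa^2M(P)$ is integral where $e_\nu(P)=0$. Where $e_\nu(P)>0$, we evaluate at $P+T$ and use Lemma \ref{two}. The order is then at least $e_\nu(P)$ for $\nu\in S$, and at least $\max\{e_\nu(P)-2,0\}$ for $\nu\notin S$. Now apply (\ref{sum}).
\end{proof}

\section{Removing the dependence on the characteristic}\label{hankel}

The construction below is modelled on the Hermite--Krichever ansatz for Lam\'e's equation, as used by Lin and Wang \cite[\S4]{LW} to compute their pre-modular forms. The orders of vanishing that it achieves are suggested by the tangential covers of Treibich and Verdier \cite{TV}. We use no results from these papers.

\begin{se}\label{setup}
Let $\cR=\Z_{(p)}[a,b,x_0,y_0,\zeta]/(y_0^2-x_0^3-ax_0^2-bx_0)$, graded by giving the five variables the weights $2,4,2,3,1$. On the curve $y^2=x(x^2+ax+b)$, put
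$$\gamma=\frac{y-y_0}{x-x_0}+\zeta\ \in\ -z^{-1}+\zeta+z\cR[[z]].$$
Over $\cR\otimes\Q$, let $u=\int\omega=z+\cdots$ be the formal logarithm, which is odd in $z$. Define $\Phi$ and $c_n$ by
$$\Phi=z^{-1}\exp\int\Bigl(\gamma\omega+\frac{dz}z\Bigr)=\frac1u+\sum_{n\geq0}c_n\frac{u^n}{n!},$$
so that $\cD u=1$ and $\cD\Phi=\gamma\Phi$. The series $u$ and $z\Phi$ are $p$-integral modulo $z^p$, so $u\Phi$ is $p$-integral modulo $u^{p-1}$. Hence $c_n\in\cR$ for $n\leq p-3$. It is homogeneous of weight $n+1$.

For $1\leq k\leq(p-1)/2$, let $I_k=\{i:0\leq i<k,\ i\equiv k-1\bmod2\}$ and
$$H_k=\det(c_{i+j})_{i,j\in I_k}\in\cR.$$
This has weight $\sum_{i\in I_k}(2i+1)=k(k+1)/2$. For example, $H_1=\zeta$ and $3H_2=\zeta^3-(3x_0+a)\zeta-2y_0$. We write $H_k(Q)$ for its value at $(x_0,y_0)=Q$ and $\zeta=\zeta(Q)$, and put
$$\Pi_k=\prod_{2Q=P}\kappa^{k(k+1)/2}H_k(Q).$$
This product has type $(2k(k+1),-2k(k+1))$.
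\end{se}

\begin{lemma}\label{polar}
Substitute $x_0=x(z_0)$, $y_0=y(z_0)$ and $\zeta=z_0^{-1}+\eta$. For even $n\leq p-3$ we then have $c_n=\eta^n/z_0+b_n$, where $b_n\in\Z_{(p)}[a,b][[z_0]][\eta]$ lies in the ideal $(z_0,\eta)$ and has degree at most $n+1$ in $\eta$.
\end{lemma}

\begin{proof}
That $b_n$ has no pole in $z_0$ may be checked over the complex numbers. Let $\sigma_W$ be the Weierstrass sigma function, and $u_0=u(z_0)$. The addition formula for $\sigma_W'/\sigma_W$ gives
$$\Phi=\frac{\sigma_W(u+u_0)}{\sigma_W(u)\sigma_W(u_0)}\exp\Bigl(\bigl(\zeta-\frac{\sigma_W'}{\sigma_W}(u_0)\bigr)u\Bigr).$$
The first factor differs from $1/u+1/u_0$ by a function holomorphic at $(0,0)$. Since $1/u_0=1/z_0+O(z_0)$, the second factor is $\exp((\eta+O(z_0))u)$. So $\Phi-1/u-e^{\eta u}/z_0$ is holomorphic at $(0,0)$, as required.

Since $c_n$ has weight $n+1$, its degree in $\zeta$ is at most $n+1$. If $z_0$ and $\eta$ are given the weights $-1$ and $1$, then $b_n$ has odd weight, so none of its terms involves $a$ and $b$ alone.
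\end{proof}

\begin{proposition}\label{ineq}
If $1\leq k\leq(p-1)/2$ and $\Pi_k\neq0$, then
$$\deg D_P\leq\Bigl(1+\frac1{2k}\Bigr)\rho+(k+1)(\chi-d).$$
\end{proposition}

\begin{proof}
Fix $\nu$, and write $e=e_\nu(P)$ and $e'=e'_\nu(P)$. By (\ref{sum}), it suffices to prove that
$$\ord_\nu\Pi_k\geq(2k+1)e'-e.$$
The factor of $\Pi_k$ that belongs to $Q$ is the determinant of the matrix $(\kappa^{i+j+1}c_{i+j})$. In the local data, its entries are polynomials in $\kappa,x(Q),y(Q),\xi(Q)$ with integral coefficients. As $c_{i+j}$ has odd weight, every term contains $y(Q)$ or $\xi(Q)$. If $e=0$, then $e_\nu(Q)=0$ for all four halves, and Lemma \ref{local} gives the claim.

Let $e>0$, $m=|I_k|$ and $i_0=\min I_k\in\{0,1\}$. Doubling is an automorphism of the formal group, so exactly one half $Q_0$ lies in it, and $e_\nu(Q_0)=e$. For the other three halves, all entries have valuation at least $e'$ by Lemma \ref{two}. Together they contribute at least $3me'$.

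For $Q_0$ we have $\nu(z_0)=e$, and $\nu(\kappa\eta)\geq e'$ by Lemma \ref{local}. By Lemma \ref{polar}, the matrix is the sum of $(\kappa(\kappa\eta)^{i+j}/z_0)$, which has rank at most one, and a matrix whose entries have valuation at least $e'$. When the determinant is expanded by columns, the terms with two columns from the first matrix vanish. So its valuation is at least
$$\min\{me',\ (m-1+2i_0)e'-e\}=(m-1+2i_0)e'-e.$$
Since $4m-1+2i_0=2k+1$, the claim follows.
\end{proof}

The product $\Pi_k$ can be zero, but we now show that this does not happen twice in succession.

\begin{proposition}\label{nonzero}
If $k\geq1$ and $2k+3\leq p$, then $\Pi_k$ and $\Pi_{k+1}$ are not both zero.
\end{proposition}

\begin{proof}
Truncate $u$ and $z\Phi$ to their terms of degree less than $p$ in $z$, and specialise to $K$ at a half $Q$ of $P$. Note that $Q\notin E[2]$. We obtain an odd local parameter $u$, a function $\gamma=\gamma_Q$ and a series $\Phi=\Phi_Q$, with the same coefficients $c_n$ for $n\leq p-3$, such that
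$$\cD u=1+O(u^{p-1}),\qquad\cD\Phi/\Phi=\gamma+O(u^{p-1}).$$
A bar will denote the effect of $[-1]$, that is, of $u\mapsto-u$.

The form $\gamma\omega$ has simple poles at $-Q$ and $O$, with residues $1$ and $-1$, and no others. Let $\cM_Q$ be the space of functions on $E$ that are regular away from $O$, except for at most a simple pole at $-Q$. It is stable under $\nabla=\cD+\gamma$. For $\psi=G\Phi$ with $G\in\cM_Q$, put
\begin{equation}\label{star}
\psi^*=(\nabla G)\Phi=\cD\psi+O(u^{p-1})\psi.
\end{equation}
For $0\leq l\leq(p-1)/2$, call $Q$ \emph{$l$-special} if there is a non-zero $\psi\in\cM_Q\Phi$ of the form
$$\psi=\psi_++\psi_-,\qquad\psi_+\in u^{-l}K[[u^2]],\quad\psi_-\in u^{l+1}K[[u^2]].$$
We write $\alpha$ and $\beta$ for the coefficients of $u^{-l}$ and $u^{l+1}$ in such a $\psi$.

\smallskip
\emph{Step 1. If $H_l(Q)=0$, then $Q$ is $l$-special.}
Induction on $i$ with (\ref{star}) gives $(\nabla^i1)\Phi=d^i\Phi/du^i+O(u^{p-2-i})$. For $i\in I_l$ we have $p-2-i\geq l$, and so
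$$(\nabla^i1)\Phi=(-1)^ii!\,u^{-i-1}+\sum_{0\leq j<l}c_{i+j}\frac{u^j}{j!}+O(u^l).$$
Combine these series using a non-zero vector in the kernel of $(c_{i+j})_{i,j\in I_l}$. The result has a pole, so it is not zero. It has no term $u^j$ with $j<l$ and $j\not\equiv l\bmod2$, as required.

\smallskip
\emph{Step 2. If $Q$ is $l$-special, then $l\geq1$ and $\alpha\neq0$. If also $2l+1<p$, then $\beta\neq0$.}
Write $\psi=G\Phi$ and $\operatorname{div}G=\mathfrak a-(-Q)-(m-1)(O)$, where $\mathfrak a$ is effective, of degree $m$, and does not contain $O$. Then $\psi$ has order $-m$, so $m\leq l<p$. The points of $\mathfrak a$ add up to $-Q\notin E[2]$. Hence $m\geq1$, and $\mathfrak a$ is not invariant under $[-1]$. Consider
$$W=(x(Q)-x)\bigl(\nabla G\cdot\overline G+\overline{\nabla G}\cdot G\bigr),$$
which is regular away from $O$. If $W=0$, then the form $(\nabla G/G)\omega$ is invariant under $[-1]$. But its residues away from $O$ are the multiplicities of $\mathfrak a$, which are less than $p$. So $W\neq0$.

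Up to a unit of $K[[u]]$, the function $W$ equals
\begin{align*}
\psi^*\overline\psi+\overline{\psi^*}\psi&=\pm2(\psi_+\cD\psi_--\psi_-\cD\psi_+)+O(u^{p-1-2m})\\
&=\pm2(2l+1)\alpha\beta+O(u)+O(u^{p-1-2m}).
\end{align*}
Thus $W$ is regular at $O$ too, and is a non-zero constant. If $\alpha=0$ (so that $m<l$), or if $\beta=0$ and $2l+1<p$, then $W$ would vanish at $O$. This proves the claim.

\smallskip
Suppose now that $\Pi_k=\Pi_{k+1}=0$. By Step 1, some half $Q$ is $k$-special, and $Q+T$ is $(k+1)$-special for some $T\in E[2]$. Let $\psi=G\Phi_Q$ and $\tilde\psi=\tilde G\Phi_{Q+T}$ be the two series. By Step 2, $\alpha\beta\tilde\alpha\neq0$.

\smallskip
\emph{Step 3. The case $T=O$ is impossible.}
By (\ref{star}), $\psi^*=\cD\psi_++\cD\psi_-+O(u^{k+2})$. In $k\alpha\tilde\psi+\tilde\alpha\psi^*$ the terms in $u^{-k-1}$ cancel, and the part with exponents congruent to $k$ modulo $2$ begins with $(k+1)\tilde\alpha\beta u^k\neq0$. So $Q$ is $(k-1)$-special as well as $k$-special. Repeating the argument, we find that $Q$ is $0$-special, which contradicts Step 2.

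\smallskip
\emph{Step 4. The case $T\neq O$ is impossible.}
Write $T=(\epsilon,0)$ and $Q=(x_0,y_0)$. The function
$$\varphi=\frac{y-y_0}{x-x_0}-\frac{y_0}{x_0-\epsilon}$$
has divisor $(T)+(-Q-T)-(-Q)-(O)$. We have
$$\gamma_{Q+T}-\gamma_Q=\frac{\cD\varphi}\varphi-\frac y{x-\epsilon}.$$
Indeed, the two sides have the same simple poles and residues, and by Lemma \ref{two} both take the value $y_0/(x_0-\epsilon)$ at $O$. Let $v=u^{-1}+\cdots$ be the odd series with $v^2=x-\epsilon$. Then $v\Phi_{Q+T}$ and $-\varphi\Phi_Q$ have the same leading term, and the same logarithmic derivative modulo $u^{p-1}$. Their ratio is therefore $1+O(u^p)$.

The function $J=(x_0-x)\varphi\,\tilde G\,\overline G$ is regular away from $O$, and $U=\Phi_Q\overline{\Phi_Q}/(x_0-x)$ is an even unit of $K[[u]]$. Since $v\tilde\psi\overline\psi=O(u^{-2k-2})$ and $p\geq2k+3$, we get
$$JU=-v\,\tilde\psi\,\overline\psi+O(u).$$
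The even part of $\tilde\psi\overline\psi$ is $\pm(\tilde\psi_+\psi_--\tilde\psi_-\psi_+)=\pm\tilde\alpha\beta+O(u^2)$. Taking odd parts, we see that the only pole of $J-\overline J$ is a simple pole at $O$. No function on an elliptic curve has this property.
\end{proof}

For small heights we also need a direct bound when $\Pi_1=0$.

\begin{lemma}\label{exc}
If $\Pi_1=0$, then $\hat h(P)\leq\min\{2\rho+2\chi,\ 4\chi\}$.
\end{lemma}

\begin{proof}
Some half $Q$ has $\xi(Q)=0$. Lemma \ref{local} gives $\ord_\nu\kappa\geq e_\nu(Q)+e'_\nu(Q)$ for all $\nu$. By (\ref{kappa}) and (\ref{hD}),
\begin{equation}\label{excQ}
2\deg D_Q-\rho(Q)\leq\chi-2d,\qquad\hat h(P)\leq4\deg D_Q+4d.
\end{equation}
Each $e_\nu(Q)$ is $0$ or $e_\nu(P)$, so $\rho(Q)\leq\min\{\rho,\deg D_Q\}$. Both bounds follow.
\end{proof}

\section{Bounding the solutions}

\begin{proof}[Proof of Theorem \ref{abc}]
Note that $\rho\leq\rho_2$. If $j_E\in K^p$, everything follows from Lemma \ref{desc}(i) and Proposition \ref{insep}. So let $j_E\notin K^p$; then $\chi>0$ by (\ref{kappa}). For $p=2$, everything follows from Propositions \ref{mu} and \ref{pE}.

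Let $p$ be odd. Inequality (\ref{C}) follows from Proposition \ref{manin} and (\ref{hD}). Inequality (\ref{A}) follows from Proposition \ref{ineq} with $k=1$, or else from Lemma \ref{exc}. To prove (\ref{B}), put $X=\sqrt{\rho/(2\chi)}$. We must show that $\hat h(P)\leq\theta\rho+(2X+2)\chi$. There are three ranges.
\begin{enumerate}
\item[(a)] If $X\leq1$, then $\rho=2X^2\chi\leq2X\chi$, and (\ref{A}) suffices.
\item[(b)] If $X\geq(p-1)/2$, then $2X+2\geq p+1$, and Propositions \ref{mu} and \ref{pE} suffice.
\item[(c)] Otherwise, Proposition \ref{nonzero} provides $k\in\{\lfloor X\rfloor,\lfloor X\rfloor+1\}$ with $\Pi_k\neq0$. By Proposition \ref{ineq},
$$\hat h(P)-\rho\leq\frac\rho{2k}+(k+1)\chi=\Bigl(2X+1+\frac{(X-k)^2}k\Bigr)\chi\leq(2X+2)\chi.$$
\end{enumerate}
This proves (\ref{B}) in every range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (\ref{D}). Let $p$ be odd. By Propositions \ref{insep} and \ref{ineq} and Lemma \ref{exc}, either $\hat h(P)\leq4\chi$ or
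\begin{equation}\label{k1}
\deg D_P\leq\tfrac32\rho+2(\chi-d).
\end{equation}
Since $2\rho\leq\deg D_P+\sigma$, inequality (\ref{k1}) gives $\deg D_P\leq3\sigma+8(\chi-d)$. Now (\ref{D}) follows from (\ref{hD}).

Let $p=2$. If $j_E\notin K^2$ and $P\in2E(K)$, use Proposition \ref{pE}. Otherwise $\deg D_P\leq\rho+2(\chi-d)$, by Proposition \ref{insep} or \ref{mu}. Since now $3\rho\leq\deg D_P+2\sigma$, we get $\deg D_P\leq\sigma+3(\chi-d)$. This completes the proof of (i).

For (ii), let $P\in\cP(E,K,S,f)_n$ with $n\nmid Np^s$. If $e_\nu(P)=q(P)$ for some $\nu\notin S$, then $\nu(f(P))=-Nq(P)$, because $S$ is adapted to $f$. This would force $n\mid Np^s$. So (i) gives
\begin{equation}\label{level}
\hat h(P)\leq8\,q(P)\,\chi\leq8p^s\chi,
\end{equation}
with $3$ in place of $8$ if $p=2$. Finiteness follows from \ref{heights}.
\end{proof}

\begin{remark}\label{ell}
The bound \emph{improves with the exponent}. Suppose that $q(P)=1$, and that $\ell\geq2$ divides $e_\nu(P)$ for all $\nu\notin S$. For odd $p$, use $\rho\leq\deg D_P/\ell$ in (\ref{k1}), or $\rho(Q)\leq\deg D_Q/\ell$ in (\ref{excQ}). This gives
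$$\hat h(P)\leq\frac{4\ell}{2\ell-3}\,\chi.$$
If $p\nmid\ell$, Example \ref{ex1} shows that the constant cannot be less than $4\ell/(2\ell-1)$. If $p\mid\ell$, then $\rho=0$ and $\hat h(P)\leq2\chi$, and the same example attains this bound.
\end{remark}

From now on we drop the assumptions of Proposition \ref{red}.

\begin{proof}[Proof of Corollary \ref{anyf}]
Let $q_0$ be the largest power of $p$ with $j_E\in L^{q_0}$, and fix an equation over $L^{q_0}$. By Lemma \ref{desc}(i), $q_L(R)$ is the largest $q\leq q_0$ with $R\in E(L^q)$. Multiplication by $q_0$ factors through the $q_0$-power Frobenius, so $q_0E(L)\subseteq E(L^{q_0})$. Hence $n_f$ is constant on the cosets of $q_0E(K)$. These are finite in number, and each is infinite.

Take $S$ so large that the following hold at every place $\nu'$ of $L$ above a place $\nu\notin S$. The ramification index is $\iota$, and $E$ has good reduction. On the smooth model, the divisor of $f$ has no vertical part, and the sections $R_i$ meet neither each other nor the zeros of $f$. Then $\nu(f(P))<0$ exactly when $e_{\nu'}(P-R_i)>0$ for some $i$, and in that case
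$$-\iota\,\nu(f(P))=N_i\,e_{\nu'}(P-R_i).$$
Each $e_{\nu'}(P-R_i)$ is a multiple of $q_L(P-R_i)$. By Theorem \ref{main}(i), for all but finitely many $P$ and for every $i$, the two are equal at some such $\nu'$. For these $P$, the greatest common divisor of the negative $\nu(f(P))$ with $\nu\notin S$ is therefore $n_f(P)$. So $P\in\cP(E,K,S,f)_n$ if and only if $n\mid n_f(P)$, and both assertions follow.
\end{proof}

\section{Explicit bounds and examples}

To count points we need a lower bound for heights. The argument is that of Hindry and Silverman \cite{HS}; we give it in a form that allows wild ramification. Let $n_E$ be the degree of the conductor of $E$.

\begin{lemma}\label{lower}
Let $E$ be non-isotrivial, let $c\geq1+h(j_E)/n_E$ be an integer, and put $m=2c^2$. If $P_1,\dots,P_m\in12E(K)$ are distinct, then
$$\frac1{m^2}\sum_{i,j}\hat h(P_i-P_j)\geq\frac{n_E}{24c}.$$
In particular, $\hat h(P)\geq n_E/(2304c^5)$ for every $P\in E(K)$ of infinite order.
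\end{lemma}

\begin{proof}
We may take $\F$ algebraically closed. At a multiplicative place, use the Fourier series $\mathbf B_2(r)=\sum_{l\neq0}e^{2\pi\sqrt{-1}\,lr}/(2\pi^2l^2)$. Every frequency contributes non-negatively to $\sum_{i,j}\mathbf B_2(r_\nu(P_i-P_j))$, and the multiples of $n_\nu$ contribute $m^2/(6n_\nu^2)$. After removing the diagonal,
$$12\sum_{i\neq j}\lambda_\nu(P_i-P_j)\geq m^2/n_\nu-mn_\nu.$$
At an additive place the points have non-singular reduction, and by Ogg's formula $n_\nu$ is at least the conductor exponent $f_\nu$. So the left side is at least $f_\nu(m^2-m)$, which is the bound for $f_\nu$ multiplicative places with $n_\nu=1$.

Altogether we have $n_E$ terms $m^2/n-mn$, where the integers $n$ add up to at most $h(j_E)+n_E\leq cn_E$. By convexity, their sum is at least $n_E(m^2/c-mc)=m^2n_E/(2c)$. This is the first claim. For the second, take $P_i=12iP$; the left side is then at most $24m^2\hat h(P)$.
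\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Add the bad places to $S$. The new set is adapted to $x$, and its $\chi$ is at most $2g+n_E+\deg S$. There are $s+1$ possible values of $q(P)$. Fix a value $q$ that occurs, and replace $K$ by $K^q$, using Lemma \ref{desc}(i) and \ref{frob}. By (\ref{level}), the points to be counted now have height at most $8\chi$. By \ref{szpiro}, applied to the set of bad places, $h(j_E)\leq12(2g+n_E)$. So we may take $c=24g+13$ in Lemma \ref{lower}.

Give $E(K)\otimes\mathbf R$ the norm $\hat h^{1/2}$, and put $\varepsilon=\frac1{120}\sqrt{n_E/c}$. Then $144(2\varepsilon)^2<n_E/(24c)$. By the lemma, the points $P$ in a ball of radius $\varepsilon$ give fewer than $2c^2$ values of $12P$, so there are at most $288c^2$ of them. A ball of radius $\sqrt{8\chi}$ is covered by at most $(1+2\sqrt{8\chi}/\varepsilon)^r$ such balls. Hence
$$\#\cP(E,K,S,x)\leq288\,(s+1)\,c^2\Bigl(1+240\sqrt{8c\,(2g+1+\deg S)}\Bigr)^r,$$
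which is of the stated form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eds}]
Let $S$ consist of $\infty$ and the prime factors of $\Delta_E$. Then $\chi=\delta-1\leq n_E$, and all points have $q=1$. The base change of Proposition \ref{red} multiplies the degree of a denominator by at least $[L:K]$. So (\ref{hD}) and \ref{szpiro} give $\deg B_n\leq\hat h(nP)+\chi/4$.

If $B_n$ is powerful, then $\sigma(nP)=0$. In each case of the proof of Theorem \ref{main}, either the degree of the denominator is at most $8\chi$, or the height is at most $4\chi$. Thus $\deg B_n\leq8\chi$. Since $h(j_E)\leq6n_E$, Lemma \ref{lower} applies with $c=7$. From $n^2\hat h(P)\leq8n_E$ we get $n^2\leq8\cdot2304\cdot7^5<17601^2$.

If $B_n=B^\ell$ with $\deg B\geq1$, then $\rho(nP)\leq\deg B$. By (\ref{A}), $\ell\deg B\leq2\deg B+\frac94\chi$. Hence $\ell\leq2+\frac94(\delta-1)\leq\frac94\delta$.
\end{proof}

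We end with the examples promised in Remark \ref{sharp}. In both, $\F$ is algebraically closed.

\begin{example}\label{ex1}
Let $p$ be odd, and let $m\geq5$ be a power of $p$. Take $K=\F(t,v)$ with $v^2=(t^m-t)/(t^2-t)$, and
$$E\colon y^2=x(x-1)(x-t),\qquad Q=\bigl(t^m,\ (t^2-t)^{(m+1)/2}v\bigr),\qquad P=2Q.$$
Then $j_E\notin K^p$ and $2g-2=m-5$. Let $S$ consist of the five places above $t=0,1,\infty$.

At the four places above $0$ and $1$, the reduction is of type $\mathrm I_2$ and $Q$ passes through the node, so $\lambda_\nu(Q)=-\frac1{12}$. Above $\infty$ the type is $\mathrm I_4$ and $e_\nu(Q)=m-1$, so $\lambda_\nu(Q)=m-1+\frac13$. All other local heights vanish, and $\hat h(Q)=m-1$. Outside $S$, the divisor $D_P$ consists of the $m-2$ simple zeros of $v$. Therefore
$$\hat h(P)=4m-4,\qquad\rho=\rho_2=m-2,\qquad\chi=m.$$
Here $d=1$, so $\hat h(4R)\in\Z$ for all $R\in E(K)$. As $p\nmid m-1$, it follows that $P\notin pE(K)$.

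Equality holds in (\ref{A}). Letting $m\to\infty$ shows that the $3$ in (\ref{C}) is optimal, and that the middle term of (\ref{B}) cannot be $c\sqrt{\chi\rho}$ with $c<1$. If we add the zeros of $v$ to $S$, then $P$ becomes $S$-integral and $\hat h(P)=2\chi$.

Return to the original $S$, and adjoin an $\ell$-th root of $v$, where $p\nmid\ell$. Outside $S$ the denominator of $P$ becomes an $\ell$-th power, and
$$\frac{\hat h(P)}\chi=\frac{4\ell(m-1)}{\ell m+(\ell-1)(m-2)}\longrightarrow\frac{4\ell}{2\ell-1}.$$
For $\ell=2$ the limit is $8/3$. The image of $P$ on $E^{(p^s)}$ has height $p^s\hat h(P)$ and lies in $\cP(E^{(p^s)},K,S,x)$. So the bound $8p^s\chi$ of Theorem \ref{main} is within a factor of three of the truth, for every odd $p$ and every $s$.
\end{example}

\begin{example}\label{ex2}
Fix $K$, $S$ and a semistable curve $E$ of positive rank with $j_E\notin K^p$. By (\ref{hD}), every point has $\rho\leq\hat h(P)+O(1)$. For $P=pQ$, formula (\ref{dist}) gives
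$$\rho\leq\deg D_P-p\deg D_Q=(1-1/p)\hat h(P)+O(1).$$
So neither value of $\theta$ can be lowered.

Now let $p=2$ and $P=2Q$. The class group of the ring of $S$-integers is divisible. Hence there is a cubic Kummer extension that, outside $S$, is ramified exactly at the $\rho$ places where $e_\nu(P)$ is odd. Over this extension, no multiplicity outside $S$ equals $1$. The height becomes $3\hat h(P)$, and $\chi$ becomes $3\chi+2\rho\leq\hat h(P)+O(1)$. Letting $\hat h(Q)\to\infty$ shows that the constant $3$ in Theorem \ref{main}(i) is optimal in characteristic two.
\end{example}

\end{document}
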